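\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\C}{\mathbb C}
\newcommand{\M}{\mathbb M}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\newcommand{\cD}{\mathcal D}
\newcommand{\cP}{\mathcal P}
\newcommand{\bE}{\mathbf E}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{\Large\bfseries The surface term in the free energy of the two-dimensional one-component plasma at general coupling}
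\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The free energy of the two-dimensional one-component plasma with $N$ charges is expected to consist of a bulk term of order $N$, followed by a surface tension term of order $\sqrt N$. We study the second term away from the solvable coupling $\beta=2$. For every $\beta>0$, the free energy is shown to differ from its bulk value by ${\rm O}(\sqrt N)$. This holds for a uniform background on a cylinder or in a smooth Jordan domain, with soft or hard walls. On the cylinder, where the surface tension is measured by the free energy needed to cut the system in two, we show that this order is attained. The surface tension is strictly positive at every $\beta>0$ for hard walls, and at every even $\beta\ge4$, that is for all fractionally filled Laughlin states, for soft walls. At low temperature it lies between two positive multiples of $\beta$, so the conjectured soft wall value $\frac{2}{3\pi}\log(\beta/2)$ is false there. The upper bound comes from a Peierls argument which screens a configuration in a single step. Positivity comes from a lower bound, valid at all couplings, on the Casimir attraction between two edges.
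\end{abstract}

\section{Introduction}

\subsection{The 2D OCP and its free energy for large $N$ --- disk and cylinder geometry}

The two-dimensional one-component plasma (2D OCP) is a gas of $N$ unit charges which repel logarithmically and are held together by a fixed background of opposite sign. We take the background to have density one, so that it fills a region $\Lambda$ of area $N$. The charges move on a surface $\M$, either the plane $\C$ or the cylinder $\C/W\mathbb Z$ of circumference $W$. The respective pair potentials are
\[
g(z)=-\log|z|,\qquad g(z)=-\log\Big|\frac W\pi\sin\frac{\pi z}W\Big|.
\]
The energy of a configuration $X=\{z_1,\dots,z_N\}$, $z_j=x_j+iy_j$, and the partition function at coupling $\beta>0$ are
\begin{align}
H(X)&=\sum_{j<l}g(z_j-z_l)-\sum_j\int_\Lambda g(z_j-z)\,d^2z+\frac12\int_\Lambda\int_\Lambda g(z-z')\,d^2z\,d^2z',\\
Z_N&=\frac1{N!}\int_{\M^N}e^{-\beta H(X)-\beta\sum_j\zeta(z_j)}\,d^2z_1\cdots d^2z_N .
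\end{align}
The wall potential $\zeta$ vanishes on $\Lambda$. For \emph{hard walls}, $\zeta=\infty$ outside $\Lambda$. For \emph{soft walls}, the potential which the background creates inside $\Lambda$ is continued analytically to the outside. On the cylinder, where $\Lambda$ is a band of height $L=N/W$, this gives $\zeta=\pi\dist(z,\Lambda)^2$. For a disk of radius $R$ it gives $\zeta=\frac\pi2(|z|^2-R^2)-N\log(|z|/R)$ when $|z|>R$, and the plasma is the $\beta$-Ginibre ensemble. If $\beta=2m$ with $m$ an integer, the soft wall Boltzmann factor is the squared modulus of Laughlin's wave function at filling $1/m$.

It has long been predicted \cite{Fo91,JMP94,CFTW15} that
\begin{equation}\label{pred}
-\log Z_N=N\beta f(\beta)+\sigma(\beta)\,|\partial\Lambda|+
\begin{cases}\frac1{12}\log N+{\rm O}(1),&\text{disk},\\[2pt] \frac{\pi L}{6W}+{\rm O}(1),&\text{cylinder},\end{cases}
\end{equation}
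where $f$ is the bulk free energy and $\sigma$ is the (dimensionless) surface tension. For soft walls there is in addition the conjecture
\begin{equation}\label{conj}
\sigma(\beta)=\frac2{3\pi}\log\frac\beta2 .
\end{equation}
It is attributed to Lutsyshin by Can, Forrester, T\'ellez and Wiegmann \cite[Eq.~(3.2)]{CFTW15}. They found it to be correct to first order in $\beta-2$, and to agree with small $N$ data to better than one per cent at $\beta=4$ and $6$.

At $\beta=2$ the model is determinantal and much is known; see \cite{BKS23,AFLS25,BYY26} and their references. Our starting point is the work of Shen and Forrester \cite{SF26}, which treats the cylinder at this coupling through the constant term. There the soft wall surface tension vanishes, while each hard wall at the boundary of the background contributes a term proportional to $W$. For general $\beta$, expansions of comparable precision are available when the charges are confined to a curve \cite{JW26}.

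For the plasma itself at general $\beta$, the bulk term goes back to \cite{LN75,SM76}, and was obtained for general confining potentials in \cite{LS17}. Remainders which are powers of $N$, with exponent larger than $\frac12$, were found in \cite{BBNY19,Se23}. The result closest to ours is that of Armstrong and Serfaty \cite[Theorem 2]{AS21}, who obtain the remainder ${\rm O}(\sqrt{N\log N})$ for a uniform background in a square. The existence of a fluid phase is the subject of the recent work \cite{BL26}. Two questions thus come before any formula for $\sigma$. Is the correction to the bulk term at most of surface order? And is it really that large? We address both without any assumption on the phase of the plasma.

\subsection{The order of the remainder --- general coupling}

Besides the cylinder we allow the following planar systems. Let $S$ be a Jordan domain of unit area with smooth boundary, and put $\Lambda=\sqrt N S$. The walls are either hard, or given by $\zeta(z)=N\zeta_1(z/\sqrt N)$, where $\zeta_1$ vanishes on $S$ and $\zeta_1\ge c\log(1+\dist(\cdot,S)^2)$ for some $c>0$. The $\beta$-Ginibre ensemble is of this form.

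\begin{thm}\label{thm1}
There is a function $f$ such that, for every $\beta>0$ and for soft or hard walls, the remainder $\cR:=-\log Z_N-N\beta f(\beta)$ satisfies
\[
|\cR|\le C\beta\sqrt N\quad\text{(plane, $N\ge N_0$)},\qquad
|\cR|\le C\beta\,(W+L)\quad\text{(cylinder, $W,L\ge L_0$)}.
\]
The constants $C,N_0,L_0$ depend only on $\min(\beta,1)$ and, in the plane, on $S$ and $\zeta_1$.
\end{thm}

\begin{proof} See \S\ref{S3.2}. \end{proof}

\begin{remark}
Consider the droplet form of the model, with Boltzmann factor $e^{-\beta N\sum_j Q(z_j)/2}\prod_{j<l}|z_j-z_l|^\beta$. Suppose that the droplet is $S$, that $\Delta Q=4\pi$ there, and that the effective potential $\zeta_1=Q/2+g*1_S-{\rm const}$ satisfies the above condition. After scaling, Theorem \ref{thm1} says that the logarithm of the partition function equals
\[
-\frac\beta2N^2I_Q-\Big(1-\frac\beta4\Big)N\log N-N\beta f(\beta)+{\rm O}(\sqrt N),
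\]
where $I_Q$ is the weighted logarithmic energy of the equilibrium measure.
\end{remark}

\subsection{The surface tension --- cylinder geometry}

On the cylinder write $Z(L,W)$ and $\cR(L,W)$ for the partition function and the remainder; $LW$ is always an integer. The free energy needed to cut a cylinder into two equal halves is
\begin{equation}\label{Ddef}
\cD(L,W):=\log\frac{Z(2L,W)}{Z(L,W)^2}=2\cR(L,W)-\cR(2L,W).
\end{equation}
The cut creates two edges of length $W$. Thus $\cD/2W$ is the surface tension of the finite system, and it converges to $\sigma(\beta)$ at fixed $L/W$ whenever \eqref{pred} holds.

\begin{thm}\label{thm2}
Suppose that either
\begin{itemize}
\item[\rm(i)] the walls are hard and $\beta>0$ is arbitrary, or
\item[\rm(ii)] the walls are soft and $\beta\in\{4,6,8,\dots\}$.
\end{itemize}
Then there are $c,C,L_0,a_0>0$, depending only on $\beta$, such that
\[
cW\le\cD(L,W)\le CW\quad(L_0\le L\le W),\qquad
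cW\le\cR(L,W)\le CW\quad(L_0\le L\le a_0W).
\]
\end{thm}

\begin{proof} See \S\ref{S4.1}. \end{proof}

In particular, for a fixed aspect ratio $L/W\le a_0$ the remainder is of exact order $\sqrt N$. So the order in Theorem \ref{thm1} cannot be improved at any temperature. Nor can the dependence on $\beta$ at low temperature.

\begin{thm}\label{thm3}
There are absolute constants $\beta_1,c,C,L_0,a_0>0$ such that, for all $\beta\ge\beta_1$ and for soft or hard walls,
\[
c\beta W\le\cD(L,W)\le C\beta W\quad(L_0\le L\le W),\qquad
c\beta W\le\cR(L,W)\le C\beta W\quad(L_0\le L\le a_0W).
\]
Consequently the conjecture \eqref{conj} is false for all sufficiently large $\beta$.
\end{thm}

\begin{proof} See \S\ref{S5}. \end{proof}

\begin{remark}
For even $\beta$, the inequality $\cD\ge0$ is the supermultiplicativity of the norm of the Laughlin state, due to Jansen, Lieb and Seiler \cite{JLS09}. Case (ii) improves it by a factor exponential in the circumference. This is false for the filled Landau level $\beta=2$, where $\cD=0$ identically \cite{CFTW15,SF26}.
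\end{remark}

\begin{remark}
We do not prove that $\cD/2W$ converges, and our lower bounds concern the cylinder only. For soft walls we expect positivity at every real $\beta>2$. Integrality of $\beta/2$ is used in the proof of Theorem \ref{thm2} only for the inequality \eqref{major}.
\end{remark}

\subsection{Organisation of the paper}

In \S\ref{S2} the energy is written in terms of the electric field, and we record the identity which joins two cylinders. Theorem \ref{thm1} is proved in \S\ref{S3}. We use the screening of electric fields, and the comparison of Neumann with Dirichlet type energies, as developed in \cite{SS15,LS17,AS21}. The new point is that the region to be screened is chosen to contain every cluster of high energy attached to the boundary. These clusters pay for their own repair, so no induction on scales is needed. In \S\ref{S4} we prove Theorem \ref{thm2} by pulling the two halves of a cylinder apart and bounding their mutual attraction from below. Theorem \ref{thm3} is proved in \S\ref{S5}, by relaxing individual charges along the junction. Two appendices contain elementary auxiliary results.

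\section{Coulomb gas on plane and cylinder --- formalism for surface estimates}\label{S2}

Unless stated otherwise, $c$ and $C$ denote positive constants with the dependence allowed in Theorem \ref{thm1}. We write $\|\cdot\|$ for the $L^2$ norm and $\av{\cdot}$ for Gibbs averages. Squares and rectangles are taken half open.

\subsection{Smeared charges and the local energy}

Let $\theta$ be the uniform probability density on the disk $|z|\le\frac14$, and put $\theta_X=\sum_{z\in X}\theta(\cdot-z)$. By Newton's theorem
\[
u_1:=g-g*\theta,\qquad u:=g-g*\theta*\theta
\]
are non-negative, are supported in $|z|\le\frac14$ and $|z|\le\frac12$ respectively, and are the same on the plane and on the cylinder. Moreover $u\ge-\log|z|-C$, and $u\ge c$ on $|z|\le\frac14$. Given a configuration $X$ and a vector field $E$, define the local energy of a set $B$ by
\[
\cE(B)=\pi\int_B|E|^2+\frac12\sum_{z\in X\cap B}\ \sum_{z'\in X\setminus\{z\}}u(z-z').
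\]
It is non-negative and additive in $B$. Let $B$ be a union of unit lattice squares $\square$, containing $n_\square$ points of $X$ each. Dividing each square into $36$ equal squares shows that
\begin{equation}\label{count}
\sum_{\square\subset B}n_\square^2\le C(\cE(B)+|B|).
\end{equation}

For the plasma we take for $E$ the Coulomb field $-\frac1{2\pi}\nabla g*(\theta_X-1_\Lambda)$. It has the least $L^2$ norm among fields with divergence $\theta_X-1_\Lambda$. Writing $I(\nu)=\frac12\iint g\,d\nu\,d\nu$, we have $\pi\|E\|^2=I(\theta_X-1_\Lambda)$, and expanding the right hand side gives
\begin{equation}\label{split}
H(X)=\cE(\M)-c_0N+\sum_j(u_1*1_{\Lambda^c})(z_j),\qquad c_0:=I(\theta)+\int u_1 .
\end{equation}

A pair $(X,E)$, with $X\subset\C$ locally finite and $E\in L^2_{\rm loc}(\C)$, is called \emph{admissible} if $\dv E=\theta_X-1$ on all of $\C$. The pair of the plasma (lifted periodically, in the case of the cylinder) becomes admissible when we add to $E$ a fixed field which vanishes on $\Lambda$ and has divergence $-1_{\Lambda^c}$. This does not change $\cE(B)$ for $B\subset\Lambda$.

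\subsection{Screened subsystems}

Let $A\subset\C$ be a finite union of unit lattice squares, and let $\bE_A$ denote expectation for the Poisson process of intensity one in $A$. Define
\begin{gather*}
\cH_A(X)=\sum_{\{z,z'\}\subset X}u(z-z')+\inf\big\{\pi\|E\|^2:\ E=0\text{ off }A,\ \dv E=\theta_X-1_A\text{ on }\C\big\},\\
K(A)=\bE_A\,e^{-\beta\cH_A}\le1 .
\end{gather*}
If $\cH_A(X)<\infty$, then $X$ has $|A|$ points and all the smeared charges lie in $\bar A$. Adding fields therefore shows that
\begin{equation}\label{super}
K(A\cup B)\ge K(A)K(B)\qquad\text{for disjoint }A,B .
\end{equation}
The following standard construction is proved in Appendix A.

\begin{prop}\label{fill}
Let $h\ge10$, let $T$ be a rectangle with integer sides in $[h,2h]$, and let $n$ be an integer with $|n-|T||\le|T|/2$. There is a set of $n$-point configurations $Y\subset T$, of Poisson probability at least $e^{-Ch^2}$, with the following properties. The smeared charges are disjoint and lie in $T$. There is a field $E_T$, vanishing off $T$, with $\dv E_T=\theta_Y-(n/|T|)1_T$ and $\|E_T\|^2\le Ch^2$. Here $C$ is absolute.
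\end{prop}

\subsection{Joining two cylinders}

Let the background be the band $|y-y_0|<L/2$. For soft walls, $H+\sum_j\zeta(z_j)$ equals \cite[Eq.~(2.8)]{CFTW15}
\begin{equation}\label{HL}
H_L(X)=-\sum_{j<l}\log\Big|2\sin\frac{\pi(z_j-z_l)}W\Big|+\pi\sum_j(y_j-y_0)^2+\frac N2\log\frac W{2\pi}+\frac{\pi NL^2}{12}.
\end{equation}
For hard walls the same formula holds for $X\subset\Lambda$. From now on the cylinder of height $L$ has background $-L<y<0$, and that of height $2L$ has background $-L<y<L$.

Let $X,X'$ be two configurations of the former, and let $\bar X'$ be the reflection of $X'$ in $y=0$. With $q(z)=e^{-2\pi iz/W}$, put
\[
\Pi_t=\prod_{z\in X}\prod_{z'\in X'}\big(1-q(z-\bar z'-it)\big),\qquad t\ge0 .
\]
Since $|2\sin(\pi(w-z)/W)|=e^{\pi\im(w-z)/W}|1-q(z-w)|$, completing the squares in \eqref{HL} gives
\begin{equation}\label{join}
H_{2L}(X\cup\bar X')=H_L(X)+H_L(X')-\log|\Pi_0| .
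\end{equation}
Now let $X,X'$ be independent samples of the plasma. Their laws are invariant under rotation of the cylinder. As a function of $t$ and of the angle by which $X'$ is rotated, $\Pi_t$ is a polynomial in $e^{-2\pi t/W}\times{\rm phase}$, with constant term $1$. By subharmonicity,
\begin{equation}\label{subh}
\av{\log|\Pi_0|}\ge0,\qquad \av{|\Pi_t|^\beta}\ \text{is non-increasing in }t .
\end{equation}

\section{The remainder and Peierls' argument}\label{S3}

\subsection{Screening in a single step}

Given an integer $\ell$, call the squares of the grid $\ell\mathbb Z^2$ \emph{cells}, and call a finite union of cells a \emph{block}. Two cells \emph{touch} if their closures meet. A \emph{boundary cell} of a block $A$ is a cell of $A$ which touches a cell outside $A$. The next proposition says that no choice of surroundings can raise the partition function of a block by more than a surface term.

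\begin{prop}\label{key}
There is an integer $\ell\ge10$, depending only on $\min(\beta,1)$, with the following property. For every block $A$ there is a measurable function $\Phi_A$ of configurations in $A$ such that
\begin{equation}\label{key1}
e^{-\beta\cE(A)}\le\Phi_A(X\cap A)\quad\text{for every admissible }(X,E),
\end{equation}
and
\begin{equation}\label{key2}
\bE_A\Phi_A\le e^{C\beta|\partial A|}K(A).
\end{equation}
\end{prop}

\begin{proof}
Put $\ell=\nu h$ and $\Theta=\delta h^3$, with $\nu,h$ integers. We shall choose $\delta$ small and $\nu$ large, both absolute, and then $h$ large depending on $\min(\beta,1)$. In particular $\ell^2\le\Theta$. Until the last line of the proof, $C$ is absolute. Fix an admissible pair $(X,E)$.

\smallskip\noindent
\emph{Step 1: the region to be discarded.} Call a cell \emph{bad} if its local energy exceeds $\Theta$. Let $B$ consist of the boundary cells of $A$, say $b_0$ in number, together with the bad cells of $A$ which are linked to one of them by a chain of touching bad cells. If $B$ has $b$ cells, then
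\begin{equation}\label{gainB}
\cE(B)\ge\Theta(b-b_0),
\end{equation}
and no cell of $A\setminus B$ touching $B$ is bad. For integers $s\in[\ell/4,\ell/3]$ define
\[
G=\{z\in A:\dist_\infty(z,B)>s\},\qquad \Gamma=\{z\in A:|\dist_\infty(z,B)-s|\le2\},
\]
regarded as unions of unit squares. All the sets $\Gamma$ lie in the cells of $A\setminus B$ touching $B$, of which there are at most $8b$. A point belongs to at most five of these sets. Hence we can fix $s$ so that
\begin{equation}\label{layer}
\cE(\Gamma)+|\Gamma|\le Cb\,\Theta/\ell .
\end{equation}
We keep the charges in $G$ and replace those in $A\setminus G$, a set of area at most $9b\ell^2$.

Refine the grid of lines $x,y\in\ell\mathbb Z\cup(\ell\mathbb Z\pm s)$ by further integer lines, so that consecutive lines are between $h$ and $2h$ apart. Call the resulting rectangles \emph{tiles}. Both $G$ and $A\setminus G$ are unions of tiles. The set $\partial G$ is a union of tile edges $e$, each of which borders one tile $T_e\subset A\setminus G$.

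\smallskip\noindent
\emph{Step 2: the residual charge.} With $\chi=1_G*\theta$, set
\[
r_G:=\dv(\chi E)-\theta_{X\cap G}+1_G=\nabla\chi\cdot E+\chi\theta_X-\theta_{X\cap G}+1_G-\chi .
\]
This function vanishes at distance more than $\frac14$ from $\partial G$, and $|r_G|\le C(|E|+\theta_X+1)$.

We claim that its integral over the $1$-neighbourhood of each connected component $\gamma$ of $\partial G$ is an integer. Every vertex of $\gamma$ has even degree, so $\gamma$ is the boundary of a bounded union of tiles $G_\gamma$. Near $\gamma$, the set $G$ agrees with $G_\gamma$ or with its complement. Now $r_G$ depends locally and additively on $G$, and $r_\C=0$ by admissibility. So near $\gamma$ we have $r_G=\pm r_{G_\gamma}$, and $\int r_{G_\gamma}=|G_\gamma|-\#(X\cap G_\gamma)$ is an integer.

Write $r_G=\sum_er_e$ by assigning each point to a nearest edge. For each $\gamma$ choose a spanning tree on its edges, two edges being adjacent if they share a vertex. Working from the leaves, make $\int r_e$ an integer by transferring from $r_e$ to its parent a multiple of $\theta$, of mass at most one in modulus, centred at their common vertex. By the claim, the integral at the root is then an integer too. Thus
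\[
r_G=\sum_er_e,\qquad n_e:=\int r_e\in\mathbb Z,
\]
with $r_e$ supported within distance $\frac14$ of $e$. The $1$-neighbourhood of $e$ lies in $\Gamma$, so it meets at most four cells, none of them bad. Hence \eqref{count} gives
\begin{equation}\label{re}
\|r_e\|^2\le C\Theta,\qquad\sum_e\|r_e\|^2\le C(\cE(\Gamma)+|\Gamma|).
\end{equation}
In particular $|n_e|\le C\sqrt{h\Theta}=C\sqrt\delta\,h^2$. We fix $\delta$ so that $|n_e|\le h^2/8$.

\smallskip\noindent
\emph{Step 3: refilling.} For each tile $T\subset A\setminus G$ put $n_T=|T|+\sum_{e:\,T_e=T}n_e$, so that $|n_T-|T||\le|T|/2$. Fill $T$ with $n_T$ points as in Proposition \ref{fill}. The resulting configurations $Y\subset A\setminus G$ form a set of Poisson probability at least $e^{-Cb\ell^2}$.

Let $T_e^+\subset A$ be the tile $T_e$ enlarged by $1$ on each side. There is a field $E_e$, vanishing off $T_e^+$, with
\[
\dv E_e=\frac{n_e}{|T_e|}1_{T_e}-r_e,\qquad\|E_e\|^2\le Ch\|r_e\|^2 .
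\]
This follows by duality from the trace and Poincar\'e inequalities: if $\phi\in H^1(T_e^+)$ has mean zero on $T_e$, then the integral of $\phi^2$ over the $\frac14$-neighbourhood of $e$ is at most $Ch\|\nabla\phi\|^2$.

The field
\[
E'=\chi E+\sum_TE_T+\sum_eE_e
\]
vanishes off $A$ and has divergence $\theta_{(X\cap G)\cup Y}-1_A$. It equals $E$ on $G\setminus\Gamma$, the term $\chi E$ vanishes off $G\cup\Gamma$, and the supports of the other terms have bounded overlap. The points of $Y$ do not interact with each other through $u$. They are at least $\frac14$ away from $X\cap G$, so by \eqref{count} their interaction with $X\cap G$ is at most $C(\cE(\Gamma)+|\Gamma|)$. Using \eqref{layer} and \eqref{re}, we obtain
\[
\cH_A\big((X\cap G)\cup Y\big)\le\cE(G)+Ch(\cE(\Gamma)+|\Gamma|)+Cb\ell^2\le\cE(G)+Cb(\Theta/\nu+\ell^2).
\]
Define $J_{B,s}(X):=\bE_{A\setminus G}\,e^{-\beta\cH_A((X\cap G)\cup Y)}$, where the expectation is over $Y$. We have shown that
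\begin{equation}\label{J}
J_{B,s}(X)\ge\exp\big(-\beta\cE(G)-Cb(\beta\Theta/\nu+(1+\beta)\ell^2)\big)\ge e^{-\beta\cE(G)-\beta\Theta b/2}.
\end{equation}
The last inequality holds for $\nu$ large and then $h$ large, because $\ell^2/\Theta=\nu^2/(\delta h)$. We also arrange that $\beta\Theta\ge20$.

\smallskip\noindent
\emph{Step 4: summation.} As $B$ and $G$ are disjoint, \eqref{gainB} and \eqref{J} give $e^{-\beta\cE(A)}\le e^{\beta\Theta(b_0-b/2)}J_{B,s}(X)$. So \eqref{key1} holds with
\[
\Phi_A:=\sum_{B,s}e^{\beta\Theta(b_0-b/2)}J_{B,s},
\]
where the sum is over all possible $B$ and $s$. For fixed $B,s$ we have $\bE_AJ_{B,s}=K(A)$. A set $B$ with $b$ cells is determined by starting from the boundary cells and asking, for each neighbour of a cell already found, whether it belongs to $B$. This takes at most $8b$ questions, so there are at most $2^{8b}$ such sets. Hence
\[
\bE_A\Phi_A\le\ell\,e^{\beta\Theta b_0}K(A)\sum_{b\ge1}2^{8b}e^{-10b}\le\ell\,e^{\beta\Theta b_0}K(A).
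\]
Since $b_0\le C|\partial A|/\ell$, this proves \eqref{key2}.
\end{proof}

Let $Q_n$ be a square of $n\times n$ cells. By Proposition \ref{fill}, $\log K(Q_1)\ge-C\beta$. By \eqref{super}, the limit
\[
p:=\lim_{n\to\infty}\frac{\log K(Q_n)}{|Q_n|}=\sup_n\frac{\log K(Q_n)}{|Q_n|}\in[-C\beta,0]
\]
exists. We define the bulk free energy by
\begin{equation}\label{fdef}
-\beta f(\beta)=1+\beta c_0+p .
\end{equation}

\begin{cor}\label{blocks}
For every block $A$,
\[
\log K(A)\ge p|A|-C\beta|\partial A|,\qquad\log\bE_A\Phi_A\le p|A|+C\beta(|\partial A|+\diam A).
\]
\end{cor}

\begin{proof}
Take $n$ so large that $A$ fits in $Q_n$. If $\cH_{Q_n}(X)<\infty$, then extending $X$ and its minimising field periodically gives an admissible pair with $\cE(Q_n)=\cH_{Q_n}(X)$. The $n^2$ translates of $A$ by cells on the torus $Q_n$ cover each cell exactly $k=|A|/\ell^2$ times. So by \eqref{key1}, $e^{-\beta\cH_{Q_n}}$ is bounded by the product of the $n^2$ translates of $\Phi_A^{1/k}$.

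Finner's inequality \cite{Fi92} states that if $F_\tau\ge0$ are functions of independent variables, each variable being used by exactly $k$ of them, then $\bE\prod_\tau F_\tau^{1/k}\le\prod_\tau(\bE F_\tau)^{1/k}$. It gives $K(Q_n)\le(\bE_A\Phi_A)^{|Q_n|/|A|}$. Letting $n\to\infty$ shows that $\log\bE_A\Phi_A\ge p|A|$, and the first assertion follows from \eqref{key2}.

For the second, let $Q$ be a smallest square of cells containing $A$. Then $K(A)K(Q\setminus A)\le K(Q)\le e^{p|Q|}$. Apply the first assertion to $Q\setminus A$ and use \eqref{key2} again.
\end{proof}

\subsection{Proof of Theorem \ref{thm1}}\label{S3.2}

Put $\cP=\sqrt N$ in the plane and $\cP=W+L$ on the cylinder. For $D\ge1$ let $A_D'$ be the union of the cells lying in $\Lambda$ at distance at least $D$ from $\partial\Lambda$. On the cylinder we require in addition that they lie in $1\le x\le W-1$, so that $A'_D$ can be regarded as a planar block. Let $A_D$ be $A_D'$ with its boundary cells removed. In the plane only $D=1$ is needed. We have
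\[
|\partial A_D|+\diam A_D\le C\cP,\qquad|\Lambda\setminus A_D|\le CD\cP .
\]

\noindent\emph{Upper bound on $Z_N$.} Let $A=A_D$, with $\Phi_A=1$ if $A$ is empty. We use \eqref{split} and \eqref{key1}, and then sum over all particle numbers:
\begin{align*}
Z_N\av{e^{\beta\cE(\M\setminus A)+\frac\beta2\sum_j\zeta(z_j)}}
&\le\frac{e^{\beta c_0N}}{N!}\int_{\M^N}\Phi_A(X\cap A)\prod_je^{-\beta\zeta(z_j)/2}\,d^2z_j\\
&\le\exp\Big(\beta c_0N+\int_\M e^{-\beta\zeta/2}\Big)\,\bE_A\Phi_A .
\end{align*}
Our assumptions on $\zeta$ give $\int_\M e^{-\beta\zeta/2}\le N+C\cP$. By Corollary \ref{blocks} and \eqref{fdef},
\begin{equation}\label{upper}
\log Z_N+\log\av{e^{\beta\cE(\M\setminus A_D)+\frac\beta2\sum_j\zeta(z_j)}}\le-N\beta f+C\beta D\cP .
\end{equation}
The second term on the left is non-negative, so $D=1$ gives $\cR\ge-C\beta\cP$.

\smallskip\noindent
\emph{Lower bound on $Z_N$.} Hard walls give the smallest $Z_N$, so it suffices to treat them. Let $A=A_1$, $A'=A_1'$ and $O=\Lambda\setminus A'$. The area of $O$ is an integer, and at most $C\cP$. In the plane, $O$ is a collar of width between $1$ and $C$. Cutting it along normals to $\partial\Lambda$ divides it into sets $O_j$ of unit area and bounded diameter. On the cylinder, $O$ consists of two rims and a seam, each of width between $1$ and $C$. We slice these in the same way, and regroup the three leftover pieces into at most two further sets $O_j$ of unit area.

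Restrict the integral defining $Z_N$ to configurations made of three parts:
\begin{itemize}
\item a configuration $X_A\subset A$ with $\cH_A(X_A)<\infty$;
\item a filling of each cell of $A'\setminus A$ by $\ell^2$ points, as in Proposition \ref{fill};
\item one point $w_j$ in each $O_j$.
\end{itemize}
The fillings have measure at least $e^{-C\cP}$. The $w_j$ range over a set of measure one, and we apply Jensen's inequality in these variables.

A field with the required divergence is $E_A+E_{\rm fill}+E_0+\sum_jE_j$. Here $E_A$ is the minimising field of $X_A$, and $E_{\rm fill}$ is the field of the fillings, with $\|E_{\rm fill}\|^2\le C\cP$. The field $E_0=\frac1{2\pi}(\nabla u_1)*1_O$ has divergence $\theta*1_O-1_O$. It is bounded and is supported within distance $\frac14$ of $O$, so it vanishes on $A$ and $\|E_0\|^2\le C\cP$. Finally $E_j$ is the Coulomb field of $\theta(\cdot-w_j)-\theta*1_{O_j}$.

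The $E_j$ are independent and have mean zero, so all cross terms involving them average to zero. The mean of $\pi\|E_j\|^2$ is $I(\theta)-I(\theta*1_{O_j})$. This is at most $C$, except for the two regrouped sets, where it is at most $C\cP$. The terms in \eqref{split} involving $u_1$, and the $u$-interactions involving some $w_j$, have total mean at most $C\cP$. Hence the mean of $H$ over the $w_j$ is at most $\cH_A(X_A)-c_0N+C\cP$. Integrating over $X_A$ gives
\[
\log Z_N\ge\beta c_0N+|A|+\log K(A)-C\beta\cP\ge-N\beta f-C\beta\cP,
\]
by Corollary \ref{blocks}. This completes the proof. \qed

\medskip
The same estimates control the energy right up to the edge.

\begin{cor}\label{edge}
On the cylinder with background $-L<y<0$, let $L_0\le L\le W$. Let the wall potential be any function of $y$ lying between the soft and the hard one. Then, for all $D\ge1$,
\begin{equation}\label{local}
\av{\cE(\{y>-D\})+\#\{j:y_j>-D\}+\sum_j\max(y_j,0)^2}\le CDW .
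\end{equation}
\end{cor}

\begin{proof}
Both bounds on $Z_N$ apply to such walls. Subtracting the lower bound from \eqref{upper} and using Jensen's inequality gives $\av{\cE(\M\setminus A_D)+\frac12\sum_j\zeta(z_j)}\le CDW$. This controls the first and third terms. The charges with $-D<y_j<1$ are counted by \eqref{count}, and those with $y_j\ge1$ by the third term.
\end{proof}

\section{The ratio of partition functions and the Casimir effect}\label{S4}

Two neutral plasmas separated by a gap attract each other, because their charge fluctuations become correlated. This is the classical Casimir effect; see e.g.~\cite{BM05}. We need a lower bound on it, with an explicit constant, at arbitrary coupling.

\begin{prop}\label{casimir}
Fix $\beta>0$ and $0<\varepsilon<1$. Let $X,X'$ be independent samples of the plasma of height $L$, either with hard walls, or with soft walls and conditioned on $y_j<\sqrt t$ for all $j$. If $t$ is sufficiently large, and then $W\ge L\ge L_0(t)$, we have
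\[
\log\av{|\Pi_t|^\beta}\ge(1-\varepsilon)\frac W{4\pi t}.
\]
\end{prop}

We first show how this implies Theorem \ref{thm2}.

\subsection{Proof of Theorem \ref{thm2}}\label{S4.1}

The upper bounds follow from Theorem \ref{thm1} and \eqref{Ddef}. It is enough to prove the lower bound on $\cD$. Indeed, if $2^jL\le W$, then iterating \eqref{Ddef} and using Theorem \ref{thm1} gives
\begin{equation}\label{iterate}
\cR(L,W)=\sum_{i=0}^{j-1}2^{-i-1}\cD(2^iL,W)+2^{-j}\cR(2^jL,W)\ge\big(\tfrac12c-2^{-j}C\big)W,
\end{equation}
and we take $a_0=2^{-j}$ with $j$ large.

\smallskip\noindent
\emph{Hard walls.} Restrict $Z(2L,W)$ to configurations with $N=LW$ charges on each side of $y=0$. By \eqref{join} and \eqref{subh},
\[
\cD\ge\log\av{|\Pi_0|^\beta}\ge\log\av{|\Pi_t|^\beta},
\]
and Proposition \ref{casimir} applies with a fixed large $t$.

\smallskip\noindent
\emph{Soft walls, $\beta=2m$.} The two halves now overlap, and separating them has a cost which must be compared with the Casimir gain. Expand
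\[
\prod_{1\le j<l\le2N}\Big(2\sin\frac{\pi(z_j-z_l)}W\Big)^m=\sum_\kappa c_\kappa\,e^{-i\sum_j\kappa_jz_j}.
\]
The exponents $\kappa$ lie in the convex hull of the permutations of $\kappa^0$, where $\kappa^0_j=\frac{2\pi m}W(j-N-\frac12)$, since this is the Newton polytope of a power of the Vandermonde determinant. This expansion also underlies \cite{JLS09}.

Let $\mu(y)=e^{-\beta\pi y^2}$ be the one-body weight in \eqref{HL} for the cylinder of height $2L$. Let $Z[\mu']$ be the partition function with $\mu$ replaced by $\mu'$. Integration over the $x_j$ shows that $Z[\mu']$ is a fixed multiple of $\sum_\kappa|c_\kappa|^2\prod_j\int e^{2\kappa_jy}\mu'(y)\,dy$. Take
\[
\mu_t(y)=\mu(y+t/2)+\mu(y-t/2),
\]
which multiplies each of these integrals by $2\cosh(\kappa_jt)$. As $\log\cosh$ is convex,
\begin{equation}\label{major}
Z[\mu_t]\le Z(2L,W)\prod_{j=1}^{2N}2\cosh(\kappa_j^0t).
\end{equation}

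In $Z[\mu_t]$ keep only the terms in which $N$ charges carry each of the two summands of $\mu_t$. Write their positions as $X-it/2$ and $\bar X'+it/2$. The integrand is then $e^{\beta\pi N^2t/W}|\Pi_t/\Pi_0|^\beta e^{-\beta H_{2L}(X\cup\bar X')}$, so by \eqref{join}
\[
Z[\mu_t]\ge e^{\beta\pi N^2t/W}Z(L,W)^2\av{|\Pi_t|^\beta}.
\]
Now $t\sum_j|\kappa_j^0|=\beta\pi N^2t/W$. Also, by convexity of the summand,
\[
\sum_j\log\big(1+e^{-2|\kappa_j^0|t}\big)\le2\int_0^\infty\log\big(1+e^{-4\pi mts/W}\big)\,ds=\frac{\pi W}{12\beta t}.
\]
Together with \eqref{major}, this gives
\begin{equation}\label{compete}
\cD\ge\log\av{|\Pi_t|^\beta}-\frac{\pi W}{12\beta t}.
\end{equation}

It remains to introduce the conditioning in Proposition \ref{casimir}. Let $Z^s$ and $\rho_s(y)$ be the partition function and the density of the soft wall plasma restricted to $y_j<s$. Then $\frac d{ds}\log Z^s=W\rho_s(s)$. By \eqref{HL}, for $y\le s$ the function $\rho_s(y)e^{\beta\pi(y^2+y/W)}$ is proportional to an average of $\prod_j|1-q(z_j-z)|^\beta$, $z=x+iy$, over the other $N-1$ charges. It is therefore non-increasing in $y$, by subharmonicity (compare \cite{Th24}). Since $\int_0^1\rho_s\le C$ by \eqref{local}, we get $\rho_s(s)\le Ce^{-\beta\pi s^2}$ for $s\ge1$. So the event that all $y_j<\sqrt t$ has probability at least $\exp(-CWe^{-\beta\pi t})$.

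Restrict the average in \eqref{compete} to this event for both $X$ and $X'$, and take $\varepsilon=\frac1{10}$ in Proposition \ref{casimir}. For $\beta\ge4$ this gives
\[
\cD\ge\frac Wt\Big(\frac9{40\pi}-\frac\pi{48}-Cte^{-\beta\pi t}\Big).
\]
As $9/(40\pi)>0.071$ and $\pi/48<0.066$, the bracket is positive for large $t$. \qed

\begin{remark}
Heuristically, Gaussian edge fluctuations give $\log\av{|\Pi_t|^\beta}\approx\pi W/(24t)$ at every $\beta$. This cancels the last term of \eqref{compete} exactly at $\beta=2$. Proposition \ref{casimir} recovers the fraction $6/\pi^2$ of this value, and what matters is that $6/\pi^2>\frac12$.
\end{remark}

\subsection{Displacements with one-sided spectrum}

We turn to the proof of Proposition \ref{casimir}. For the rest of this section, constants may depend on $\beta$ and $\varepsilon$, $t$ is large, and $L$ is large in terms of $t$. The density of the plasma is denoted $\rho(y)$, and integrals without a differential are taken over the cylinder. The letter $k$ runs over $(2\pi/W)\{1,2,\dots\}$.

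Choose a smooth, compactly supported $\varphi:(0,\infty)\to[0,1]$ with $\int\varphi(s)^2e^{-2s}ds\ge\frac12(1-\frac\varepsilon2)$, and put $\varphi_k=\varphi(kt)$. Then
\begin{equation}\label{Xi}
\Big(1-\frac{2\varepsilon}3\Big)\frac W{4\pi t}\le\Xi:=\sum_k\varphi_k^2e^{-2kt}\le\frac W{4\pi t}.
\end{equation}
We call $v(z)=\sum_kv_ke^{-ikz}$ \emph{band limited} if $v_k=0$ whenever $\varphi_k=0$. Only wave numbers $c/t\le k\le C/t$ then occur. Let $\chi(y)\in[0,1]$ be smooth, supported in $[-L/2,-1]$ and equal to one on $[-L/2+1,-2]$, with $|\chi'|\le C$.

For smooth $a$ with compact support in $\Lambda$ we have
\[
\sum_ja(z_j)-\int a=\sum_j(a-a*\theta)(z_j)-\int E\cdot\nabla a,
\]
and $|a-a*\theta|(z)\le C\int_{|z'|<1/4}|\nabla a(z+z')|\,|z'|^{-1}d^2z'$. By rotation invariance and \eqref{local}, it follows that
\begin{equation}\label{LLN}
\av{\Big|\sum_ja(z_j)-\int a\Big|}\le\int|\nabla a|\,\omega(y),\qquad\text{where}\quad\int_{-D}^0\omega(y)\,dy\le CD\quad(D\ge1).
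\end{equation}
Taking $a=\chi e^{2ky}$ shows that, for $k$ in the band,
\begin{equation}\label{Mk}
M_k:=\int\rho(y)\chi(y)e^{2ky}\,dy=\frac{1+{\rm O}(1/t)}{2k}.
\end{equation}

Changes of variables are a familiar tool for linear statistics \cite{Jo98,LS18,BBNY19}. The main difficulty is usually to control the change in the pair interaction. For the displacements below, this change has a sign.

\begin{prop}\label{transport}
Let $v$ be band limited, put $\xi=\chi\bar v$, and suppose that $|\nabla\xi|\le\frac1{10}$. Let $X^\xi=\{z_j+\xi(z_j)\}$. For every bounded measurable $\psi$,
\[
\log\av{e^{\psi(X)}}\ge\av{\psi(X^\xi)}-\mathcal C(v),\qquad
\mathcal C(v):=\Big(1+\frac Ct\Big)\frac{\pi\beta W}2\sum_kM_k|v_k|^2 .
\]
\end{prop}

\begin{proof}
The map $z\mapsto z+\xi(z)$ is a diffeomorphism which is the identity outside $-L/2\le y\le-1$. Changing variables and applying Jensen's inequality gives
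\[
\log\av{e^\psi}\ge\av{\psi(X^\xi)-\beta\big(H_L(X^\xi)-H_L(X)\big)+\sum_j\log\det(1+\nabla\xi(z_j))}.
\]
In the last two terms we first average over the rotations $X\mapsto X+s$, $0\le s\le W$. The key point is that $\xi(z+s)$ is a polynomial in $e^{2\pi is/W}$ without constant term. So by subharmonicity the average of
\[
\log\Big|\sin\frac\pi W\big(z_j-z_l+\xi(z_j+s)-\xi(z_l+s)\big)\Big|
\]
is at least its value for $\xi=0$. Thus the pair interaction does not increase on average.

For the same reason $\xi$, $\xi^2$ and $\dv\xi$ average to zero. Hence the one-body term in \eqref{HL} increases on average by $\frac\pi2\int\rho|\xi|^2$, and the Jacobian contributes at least $-C\int\rho|\nabla\xi|^2$. By Parseval's formula, \eqref{local} and \eqref{Mk},
\[
\int\rho|\xi|^2\le W\sum_kM_k|v_k|^2,\qquad
\int\rho|\nabla\xi|^2\le CW\sum_k|v_k|^2\le\frac CtW\sum_kM_k|v_k|^2 .\qedhere
\]
\end{proof}

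Its infinitesimal form is a lower bound on fluctuations, of Cram\'er--Rao type. Given $\lambda>0$, let $\tau$ be a smooth odd function with $\tau(s)=s$ for $|s|\le\lambda$, $0\le\tau'\le1$ and $|\tau|\le2\lambda$.

\begin{cor}\label{CR}
Let $F=\sum_kF_ke^{-ikz}$ be band limited, and put
\[
Y=\sum_j\re F(z_j),\qquad V=\frac W{\pi\beta}\sum_kk^2M_k|F_k|^2 .
\]
Then $\av{\tau(Y)^2}\ge(1-C/t)V/(1+2V/\lambda^2)$.
\end{cor}

\begin{proof}
Let $v=F'/(\pi\beta)$, so that $\mathcal C(v)=(1+C/t)V/2$. The derivative of $Y$ along $\xi=\chi\bar v$ is $J=\sum_ja(z_j)$, where $a=\chi|F'|^2/(\pi\beta)$, and $\av J=V$. Apply Proposition \ref{transport} to $s\tau(Y)$ and $sv$, and compare the terms of order $s^2$ as $s\to0$. This gives
\[
\tfrac12\av{\tau(Y)^2}\ge\av{\tau'(Y)J}-(1+C/t)V/2 .
\]
By Cauchy--Schwarz and Parseval,
\[
\int_0^W|\nabla a|\,dx\le C(|\chi'|+1/t)\,W\sum_kk^2|F_k|^2e^{2ky}.
\]
So \eqref{LLN} and \eqref{Mk} give $\av{|J-V|}\le CV/t$. Since $\tau'(Y)=1$ unless $\tau(Y)^2\ge\lambda^2$, we obtain $\av{\tau'(Y)J}\ge V(1-C/t-\av{\tau(Y)^2}/\lambda^2)$. The result follows on rearranging.
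\end{proof}

\subsection{Proof of Proposition \ref{casimir}}

We displace $X$ in the direction of the force exerted by the other plasma. For fixed $X'$, write $|\Pi_t|^\beta=\exp\sum_{z\in X}\re U(z)$, where $U(z)=\beta\sum_{z'\in X'}\log(1-q(z-\bar z'-it))$. This function is holomorphic and bounded for $y\le\sqrt t$. It has no constant Fourier mode, and
\[
U'(z)=\sum_kU_ke^{-ikz},\qquad U_k=\frac{2\pi i\beta}We^{-kt}\sum_{z'\in X'}e^{ik\bar z'}.
\]
Up to the factor $2\pi\beta$, $|U'(z)|$ is the modulus of the Coulomb field of $X'$ at the exterior point $\bar z+it$. By \eqref{local} and rotation invariance, the mean of $\int|U'|^2$ over a disk of radius $t/2$, centred at a point $z$ with $y\le0$, is at most $Ct$. Cauchy's estimate then gives
\begin{equation}\label{U2}
\Big\langle\sup_{|w-z|\le1}|U''(w)|\Big\rangle\le Ct^{-3/2}\qquad(y\le0).
\end{equation}

Take $\lambda^2=10\beta/(\varepsilon t)$ in the definition of $\tau$, and set
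\[
\eta(x)=\sum_k\varphi_k\sqrt{2k}\,M_kU_ke^{-ikx},\qquad
\eta^*=\tau(\re\eta)+i\tau(\im\eta).
\]
Let $\eta^*_k=W^{-1}\int_0^W\eta^*e^{ikx}dx$, and define $v$ by $v_k=\varphi_k\sqrt{2k}\,\eta_k^*/(\pi\beta)$.

At height $y\le0$, $v$ is obtained from $\eta^*$ by the Fourier multiplier $\varphi(kt)\sqrt{2k}\,e^{ky}/(\pi\beta)$. By scaling and Poisson summation, its kernel has $L^1$ norm at most $Ct^{-1/2}e^{cy/t}$. The kernel for $v'$ obeys the same bound with an extra factor $1/t$. Since $|\eta^*|\le Ct^{-1/2}$, we have for every $X'$
\begin{equation}\label{vbound}
|v|+t|v'|\le Ct^{-1}e^{cy/t}\qquad(y\le0).
\end{equation}
In particular Proposition \ref{transport} applies, with $\psi=\sum_j\re U(z_j)$.

Expand $\re U(z+\xi)$ to first order in $\xi$. The term of order zero has mean zero over $X$. As $s\tau(s)\ge\tau(s)^2$, the linear term has mean
\[
\int\rho\chi\re(U'\bar v)=W\sum_kM_k\re(U_k\bar v_k)=\frac1{\pi\beta}\int_0^W\re(\eta\,\overline{\eta^*})\,dx\ge\frac1{\pi\beta}\int_0^W|\eta^*|^2dx .
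\]
By \eqref{Mk} and Bessel's inequality, $\mathcal C(v)\le\frac{1+C/t}{2\pi\beta}\int_0^W|\eta^*|^2dx$. By \eqref{local}, \eqref{U2} and \eqref{vbound}, the Taylor remainder has mean at most $CWt^{-5/2}$ over $X$ and $X'$. Applying Jensen's inequality in $X'$, and rotation invariance, we arrive at
\begin{equation}\label{nearly}
\log\av{|\Pi_t|^\beta}\ge\Big(1-\frac Ct\Big)\frac W{2\pi\beta}\av{|\eta^*(0)|^2}-CWt^{-5/2}.
\end{equation}

Both $\re\eta(0)$ and $\im\eta(0)$ are linear statistics of $X'$ of the form in Corollary \ref{CR}, with $|F_k|=\varphi_k\sqrt{2k}\,M_k(2\pi\beta/W)e^{-kt}$. By \eqref{Mk}, each has
\[
V=(1+{\rm O}(1/t))\,\pi\beta\,\Xi/W,
\]
and $2V/\lambda^2\le\varepsilon/10$ by \eqref{Xi}. So the first term on the right of \eqref{nearly} is at least $(1-C/t)\,\Xi/(1+\varepsilon/10)$. In view of \eqref{Xi}, this proves the proposition for large $t$. \qed

\section{The ratio of partition functions at low temperature}\label{S5}

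Here we prove Theorem \ref{thm3}. Take $\beta\ge1$, so that the constants in Theorem \ref{thm1} and Corollary \ref{edge} are absolute, as are all constants in this section. By Theorem \ref{thm1} and \eqref{iterate}, it is enough to show that
\begin{equation}\label{lowT}
\cD\ge(c\beta-C)W\qquad(L_0\le L\le W).
\end{equation}
Let $X,X'$ be independent samples of the plasma of height $L$. We show that a positive density of charges along the junction of $X\cup\bar X'$ are out of equilibrium. Moving them gains energy of order $W$, at an entropy cost of order $W$ which does not grow with $\beta$. We write $B(z,r)$ for a disk.

\subsection{Forces along the junction}

For real $x_0$, let $\mathcal G(x_0)$ be the event that
\[
\cE(B(x_0,10R))+\#(X\cap B(x_0,10R))\le C_1R^2 .
\]
By \eqref{local}, rotation invariance and Markov's inequality, we can choose $C_1$ independent of $R\ge1$ so that this event has probability at least $\frac12$. If $B(x_0,R)$ contained no charge, then $\dv E=-1$ on $B(x_0-iR/2,R/4)$. Testing against a cone would give $\cE\ge cR^4$ on that disk. We fix $R$ so large that this is impossible on $\mathcal G(x_0)$, and take $L_0\ge100R$.

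On $\mathcal G(x_0)$, the charges in $B(x_0,9R)$ are at distance at least $c$ from all other charges of $X$, because $u\ge-\log|z|-C$. Moreover, the potential $\phi_X=\sum_{w\in X}g(\cdot-w)-g*1_\Lambda$ satisfies
\begin{equation}\label{class}
\partial_x\phi_X(z)=-\sum_{w\in X\cap B(x_0,6R)}\re\frac1{z-w}+\psi(z),\qquad z\in B(x_0,5R),
\end{equation}
with $\psi$ harmonic and $|\psi|\le C$. Indeed $\psi$ is harmonic in $B(x_0,6R)$, as the background does not depend on $x$. It is bounded in $L^1$ there, because $\partial_x\phi_X=-2\pi E_x+\sum_{w\in X}\partial_xu_1(\cdot-w)$. The sum in \eqref{class} has at most $C$ terms, and at least one $w$ lies in $B(x_0,R)$. Such a function cannot be nearly constant along a horizontal segment.

\begin{prop}\label{anti}
There is an $\epsilon_0>0$ with the following property. For every function of the form just described, every $|y|\le R$ and every real $a$, the set of $x\in[x_0,x_0+1]$ such that $|\partial_x\phi_X(x+iy)-a|\le\epsilon_0$, or $x+iy$ is within $\epsilon_0$ of a pole, has measure at most $\frac12$.
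\end{prop}

This is proved in Appendix B. We may take $\epsilon_0$ smaller than the separation constant above, and smaller than $1$.

Consider the sites $x_\alpha=30R\alpha$, $1\le\alpha\le W/(30R)$. Call $\alpha$ \emph{active} if there is a charge $z_\alpha\in X\cap B(x_\alpha,R)$ with the following two properties:
\begin{itemize}
\item it is at distance at least $\epsilon_0$ from all other charges of $X\cup\bar X'$;
\item as a function of its horizontal displacement $s$, $H_{2L}(X\cup\bar X')$ has first derivative at least $\epsilon_0$ in modulus at $s=0$, and second derivative at most $C\epsilon_0^{-2}$ in modulus for $|s|\le\epsilon_0/4$.
\end{itemize}

Each site is active with probability at least $\frac18$. To see this, fix $X\in\mathcal G(x_\alpha)$ and a charge $z\in X\cap B(x_\alpha,R)$. The first derivative at $z$ is $\partial_x\phi_{\bar X'}(z)-a$, where $a$ depends only on $X$. With probability at least $\frac12$, $X'$ lies in $\mathcal G(\re z)$, and then $\partial_x\phi_{\bar X'}$ has the form \eqref{class}. Now replace $X'$ by $X'-x$, with $x$ uniform in $[0,1]$; this does not change its law. By Proposition \ref{anti}, with conditional probability at least $\frac12$ both the separation and the bound on the first derivative hold. The bound on the second derivative then follows from \eqref{class} for $X$ and for $\bar X'$.

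\subsection{Proof of Theorem \ref{thm3}}

At each active site choose $z_\alpha$ by a measurable rule. Move it horizontally by $s_0\le\epsilon_0/10$, in the direction in which the energy decreases. Call the resulting configuration $\hat X$. The energy consists of one- and two-body terms, and the second derivatives of $g$ are bounded by $C$ times the inverse square of the distance. So if $n$ sites are active, and $s_0$ is a small absolute constant,
\[
H_{2L}(\hat X)-H_{2L}(X\cup\bar X')\le n\big(-\epsilon_0s_0+C\epsilon_0^{-2}s_0^2\big)+Cs_0^2\sum_{\substack{\alpha\ne\alpha'\\ \rm active}}\dist(x_\alpha,x_{\alpha'})^{-2}\le-\tfrac12\epsilon_0s_0n .
\]
Put $\Delta=H_{2L}(\hat X)-H_L(X)-H_L(X')$. By \eqref{join} and \eqref{subh}, $\av\Delta\le-cW$.

The pair $(X,X')$ can be recovered from $\hat X$ and two further pieces of data.

The first records, for each site, whether it was active, the direction of the move, and the square of a fixed grid of mesh $\epsilon_0/4$ which contains the moved charge. No other charge lies in that square. There are at most $e^{CW}$ possibilities.

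The second labels each charge of $\hat X$ as coming from $X$ or from $\bar X'$. Give a labelling the weight $\mathsf w=\prod_j\mathsf w_j$. Here $\mathsf w_j=\frac12e^{-y_j^2}$ if the $j$th charge lies on the wrong side of $y=0$ for its label, and $\mathsf w_j=1-\frac12e^{-y_j^2}$ otherwise. For each $\hat X$ these weights sum to one. The moves do not change the $y_j$, so \eqref{local} gives $\av{-\log\mathsf w}\le CW$.

When the first piece of data is fixed, the map from $(X,X')$ to the labelled configuration is injective, and is piecewise a translation. Hence
\[
Z(2L,W)\ge e^{-CW}Z(L,W)^2\av{\mathsf w\,e^{-\beta\Delta}}\ge Z(L,W)^2e^{(c\beta-C)W},
\]
by Jensen's inequality. This is \eqref{lowT}.

Finally, \eqref{pred} and \eqref{conj} would give $\cD/2W\to\frac2{3\pi}\log(\beta/2)$ at fixed $L/W\le1$. For large $\beta$ this contradicts \eqref{lowT}. \qed

\appendix
\section{Appendix: Filling a rectangle}

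We prove Proposition \ref{fill}. Let $T$ have width $a$ and height $b$, so that $n/b\in[a/2,3a/2]$ and $a\ge10$. Write $n=n_1+\dots+n_b$, with each $n_i$ equal to $\lfloor n/b\rfloor$ or $\lceil n/b\rceil$. Cut $T$ into rows of heights $bn_i/n$, and cut the $i$th row into $n_i$ equal rectangles. These all have area $|T|/n$, and their sides lie in $[\frac58,\frac52]$.

Put one point within distance $\frac1{20}$ of the centre of each rectangle. The Poisson probability of doing so is $e^{-|T|}(\pi/400)^n\ge e^{-Ch^2}$. Each smeared charge lies inside its own rectangle, where it is neutralised by the constant density $n/|T|$. Solving the Neumann problem in that rectangle gives a field of bounded $L^2$ norm. The sum of these fields is $E_T$. \qed

\section{Appendix: A compactness argument}

We prove Proposition \ref{anti}, taking $x_0=0$. The set of $x$ for which $x+iy$ is within $\epsilon_0$ of a pole has measure at most $C\epsilon_0$. So if the proposition fails, there are functions $F_n$ of the form \eqref{class}, and numbers $y_n,a_n$, such that $|F_n(x+iy_n)-a_n|\le1/n$ on a subset of $[0,1]$ of measure at least $\frac14$.

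Along a subsequence the number of poles is constant, the poles and the $y_n$ converge, and the harmonic parts converge locally uniformly. Then $F_n(x+iy_n)\to F(x+iy)$ for almost every $x$, where $F$ is of the same form and has a pole in $|w|\le R$. It follows that the $a_n$ are bounded, and that $F(x+iy)$ is constant on a set of $x$ of positive measure.

As a function of $x$, $F(x+iy)$ continues meromorphically to the complex disk $|x|<3R$. The continuation is a holomorphic function plus
\[
-\frac12\sum_w\Big(\frac1{x+iy-w}+\frac1{x-iy-\bar w}\Big).
\]
All residues have the same sign, so none can cancel, and there is a pole in $|x|\le2R$. The continuation is therefore not constant, which is a contradiction. \qed

\end{document}
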